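\documentclass{amsproc}
\usepackage{amssymb,amscd}

\def\PP{\mathbb P}\def\ZZ{\mathbb Z}
\def\Cscr{\mathcal C}\def\Dscr{\mathcal D}\def\Escr{\mathcal E}
\def\Fscr{\mathcal F}\def\Iscr{\mathcal I}\def\Kscr{\mathcal K}
\def\Lscr{\mathcal L}\def\Mscr{\mathcal M}\def\Oscr{\mathcal O}
\def\Pscr{\mathcal P}\def\Tscr{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\iso}{iso}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\coh}{mod}
\DeclareMathOperator{\fd}{fd}\DeclareMathOperator{\ch}{char}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
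\newtheorem*{hypothesis}{Hypothesis (A)}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Exceptional simple objects]{Exceptional simple objects on non-commutative Del-Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Van den Bergh constructed non-commutative Del-Pezzo surfaces by blowing up $n\le 8$ points in a quantum plane. He counted their exceptional simple objects when $n\le 6$, the points are in general position, and the plane is given by a translation of infinite order on a smooth cubic. We remove all of these hypotheses. The simple objects and their dimensions are read off from a labelled Dynkin diagram, which is of finite or affine type according as the quantization parameter has infinite or finite order. In characteristic zero the diagram also determines all extensions between them.

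In addition we find the exact condition under which Van den Bergh's derived equivalence theorem holds, and we prove his conjectured genus inequality for curves in the quantum plane.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $k$, whose characteristic is arbitrary except in \S\ref{s:ext}.

\subsection{Motivation}
Let $X=X_1$ be a quantum plane containing a cubic curve $Y$ as a divisor, and let $p_1,\dots,p_n\in Y$, $n\le 8$. In \cite{VdB} Van den Bergh constructs quasi-schemes and maps
\[
X_j\xleftarrow{\ \alpha_j\ }\tilde X_j\xrightarrow{\ \delta_j\ }X_{j+1}\qquad(1\le j\le n)
\]
where $\alpha_j$ is the blowup in $p_j$ and $\delta_j$ is the map to the anticanonical model. The resulting Del-Pezzo surface is $X_{n+1}=\Proj R$ for a graded algebra $R$ with a central element $t$ of degree one which cuts out $Y$. A simple object on $X_{n+1}$ which is not a point of $Y$ is called \emph{exceptional}. Such an object is the same thing as a finite dimensional simple module over $\Lambda=R/(t-1)$, and so it has a \emph{dimension}.

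There are two main theorems about these surfaces in \cite{VdB}. Both concern a plane defined by a translation of a smooth cubic, and points in general position. The first says that the $\delta_j$ are derived equivalences \cite[Thm.\ 11.1.3]{VdB}. The second counts the exceptional simple objects when $n\le 6$ and the translation has infinite order \cite[Thm.\ 11.2.1]{VdB}. Its proof rests on a classification of lines and conics in $X$, and on a computer search which excludes curves of higher degree.

For translations of infinite order the rings $R$ were studied further by Rogalski \cite{Ro} and by Rogalski, Sierra and Stafford \cite{RSS}. In our terms they prove that $\Lambda$ has a smallest ideal of finite codimension, and they give conditions under which there are no exceptional simple objects. The global dimension of such blowups is studied in \cite{RSS2}. The purpose of this paper is to determine the exceptional simple objects, and to decide when $\delta_j$ is a derived equivalence, for every cubic, every automorphism and every choice of points for which the construction makes sense.

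\subsection{The root system}\label{s:roots}
The following data are fixed in \S\S1--5. Let $(Y,\sigma,\Lscr)$ be a regular triple \cite{ATV1} in which $Y\subset\PP^2$ is a cubic divisor, possibly singular, reducible or non-reduced. Let $A$ be the associated regular algebra, $g\in A_3$ the normal element defining $Y$, and $X=\Proj A$. We write $\Pic Y$ additively and put
\[
q=[\Lscr]-[\sigma^*\Lscr],\qquad \ell=\text{the order of $q$}\in\{1,2,\dots,\infty\}.
\]
Regularity of the triple means $\sigma^*q=q$. Hence $[\sigma^{m*}\Lscr]=[\Lscr]-mq$, so $q$ has degree zero on every component of $Y$. If $Y$ is smooth and $\sigma$ is a translation then $\ell$ is the order of $\tau=\sigma^3$.

Let $N=\ZZ h\oplus\ZZ e_1\oplus\dots\oplus\ZZ e_n$ with the diagonal form $h^2=1$, $e_j^2=-1$, and put $K=-3h+\sum e_j$. For smooth points $p_1,\dots,p_n\in Y$, not necessarily distinct, define
\[
\rho:N\to\Pic Y,\qquad \rho(h)=[\sigma^*\Lscr],\quad \rho(e_j)=[\Oscr_Y(p_j)].
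\]
Our only assumption is the ampleness condition which is needed to define $X_{n+1}$.
\begin{hypothesis} The class $\rho(-K)$ is ample on $Y$.
\end{hypothesis}
This implies $n\le 8$, and for integral $Y$ it says nothing else. The lattice $K^\perp$ is then even and negative definite, and $\Phi=\{\beta\in K^\perp\mid\beta^2=-2\}$ is the root system usually called $E_n$. It has the subsystems
\[
\Phi_q=\{\beta\in\Phi\mid\rho(\beta)\in\ZZ q\}\ \supset\ \Phi_0=\{\beta\in\Phi\mid\rho(\beta)=0\}.
\]
Up to sign, the roots correspond to two equal points, three points on a line, six on a conic, and eight on a cubic which is singular at one of them. So for smooth $Y$ the condition $\Phi_0=\emptyset$ is the general position hypothesis of \cite{VdB} on the points $\sigma p_j$.

For a subset $\Psi\subset\Phi_q$ put
\[
\tilde\Psi=\{(\beta,m)\in\Psi\times\ZZ\mid\rho(\beta)+mq=0\}.
\]
Let $\Psi$ be an irreducible component of $\Phi_q$. If $\ell=\infty$ then $\tilde\Psi$ is a copy of $\Psi$. If $\ell<\infty$ then it is the set of real roots of the affinization of $\Psi$, with null root $(0,\ell)$. In both cases $\tilde\Psi$ has a base on which $m\ge0$, and this base is unique up to the stabilizer of the function $m$ in the Weyl group. We denote by $\Delta$ the disjoint union of the Dynkin diagrams of these bases. The vertex $v=(\beta,m)$ carries the \emph{label} $m_v=m$. When $\ell<\infty$ the labels on each component satisfy
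\begin{equation}\label{e:kac}
\sum a_vm_v=\ell
\end{equation}
where the $a_v$ are the coefficients of the null root.

\subsection{Exceptional simple objects}
Our main result is Theorem \ref{t:main}. For $\ell=\infty$ it says that the exceptional simple objects on $X_{n+1}$ correspond to the vertices of $\Delta$ with non-zero label, and that the label is the dimension. Their number is therefore
\[
\rk\Phi_q-\rk\Phi_0 .
\]
For $\ell<\infty$ there is again one simple object of dimension $m_v$ for each vertex with $m_v>0$, and all others have dimension $\ell$. The number of those of dimension less than $\ell$ is
\[
\rk\Phi_q-\rk\Phi_0+\#\{\text{components of $\Phi_q$ not contained in $\Phi_0$}\}.
\]
In characteristic zero we describe the whole category of finite dimensional $\Lambda$-modules in terms of the preprojective algebra of $\Delta$ (Theorem \ref{t:cat}). This identifies the quotient of $\Lambda$ by the smallest ideal mentioned above.

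\subsection{Derived categories}
In Theorem \ref{t:delta} we show that $\delta_n$ is a derived equivalence if and only if no root in $\Phi_0$ involves $e_n$. Thus general position is necessary as well as sufficient for all the $\delta_j$ to be derived equivalences. It is also equivalent to $X_{n+1}$ having finite global dimension. For arbitrary points, the derived category of $X_{n+1}$ is the quotient of that of the iterated blowup by $\rk\Phi_0$ spherical objects (Theorem \ref{t:quot}).

The restriction $n\le 6$ in \cite{VdB} is tied to an inequality for multiplicities of plane curves, which is conjectured there. Our method does not need it, but we give a short proof in \S\ref{s:plane}.

\subsection{Method and related work}
We work on the iterated blowup $W$ of $X$, with no contractions in between. The complexes on $W$ which vanish on $Y$ form a 2-Calabi--Yau category. This category has a heart of finite length, of which the category of finite dimensional $\Lambda$-modules is a quotient. The Euler form forces the rigid simple objects of the heart to form a finite or affine Dynkin diagram. To identify the diagram it remains to produce one indecomposable object for each root.

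Iterated blowups such as $W$ have been studied in much greater generality by Rains \cite{Ra1,Ra3}; see \cite{Ra2} for the Del-Pezzo case. Serre duality, Riemann--Roch, line bundles and the relation between roots and $-2$-curves all belong to his theory. We therefore make no claim of novelty for \S\S\ref{s:serre}--\ref{s:line} and \S\ref{s:exist}, where we derive the few facts we need directly from \cite{VdB}. The heart is an analogue of Bridgeland's perverse coherent sheaves \cite{Br}, and our use of the Euler form goes back to Mukai \cite{Mu}. The shape of the answer is modelled on the results of Crawley-Boevey and Holland for deformed Kleinian singularities \cite{CBH}. Related results are known for non-commutative quadrics \cite{SVdB} and for double affine Hecke algebras of rank one \cite{EOR,OS}.

\section{Preliminaries}
We use the language of \cite{VdB}, and we quote that paper with the numbering of its arXiv version. The objects of $\coh(Z)$, for $Z$ a noetherian quasi-scheme, will be called sheaves. $D^b_f(Z)$ and $D^-_f(Z)$ are the derived categories of complexes with cohomology in $\coh(Z)$. We write $\hom$ and $\ext^a$ for dimensions, and $\chi$ for the Euler form.

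\subsection{Blowing up}
Suppose that $i:Y\to Z$ embeds our cubic as a divisor. We write $F|_Y=Li^*F$. Then $i_*(F|_Y)$ is the cone of the natural map $t:F(-Y)\to F$, so there is a triangle
\begin{equation}\label{e:res}
\RHom(F,G(-Y))\to\RHom(F,G)\to\RHom_Y(F|_Y,G|_Y)\to
\end{equation}
The sheaves with $F|_Y=0$ form a Serre subcategory $\iso_Y(Z)$. Since $t$ is zero or invertible on a simple sheaf, the exceptional simple objects are the simple objects of $\iso_Y(Z)$. There is an automorphism $\tau$ of $Y$ with $\Oscr_x(Y)=\Oscr_{\tau x}$ for $x\in Y$. Note that $\omega_Y\cong\Oscr_Y$, that $H^0(\Oscr_Y)=k$, and that the inverse of an ample line bundle on $Y$ has no sections.

A sheaf $E$ is a \emph{line bundle around $Y$} if $E|_Y$ is an invertible sheaf. The standing hypotheses of \cite{VdB} are the following, and they hold for $X$.
\begin{itemize}
\item[(*)] The objects of $\Mod(Y)$ have finite injective dimension on $Z$.
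\item[(**)] Every sheaf is a quotient of a sum of line bundles around $Y$.
\end{itemize}
The blowup $\alpha:\tilde Z\to Z$ in a smooth point $p\in Y$ is $\Proj\bigoplus I^m$, where $I=m_p\otimes o_Z(Y)$. The exceptional curve $\Oscr_L=\alpha^*\Oscr_{\tau p}$ is a quotient of $\Oscr_{\tilde Z}$. We put $\Escr=\Oscr_L(-Y)$. The next theorem collects \cite[6.3.1, 6.5.2, 6.6.3, 7.2.12, 8.3.1, 8.3.3, 8.4.1, 8.4.3]{VdB}.

\begin{theorem}[Van den Bergh]\label{t:blow}
Assume \textup{(*)} and \textup{(**)}.
\begin{enumerate}
\item $\tilde Z$ is noetherian, contains $Y$ as a divisor and satisfies \textup{(*)}. It has finite global dimension if $Z$ does. The functors $R\alpha_*$, $L\alpha^*$ have cohomological dimension $\le1$ and preserve coherence. One has $(L\alpha^*G)|_Y=G|_Y$ and $R\Gamma\circ R\alpha_*=R\Gamma$.
\item For a sheaf $F$, $R^1\alpha_*F$ is a finite extension of sheaves $\Oscr_x$, $x\in Y$. For $m\gg0$ one has $R^1\alpha_*(F(mY))=0$, and $\alpha^*\alpha_*(F(mY))\to F(mY)$ is surjective.
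\item $L\alpha^*$ is fully faithful, $\RHom(\Escr,\Escr)=k$, $R\alpha_*\Escr=0$, and each $M\in D^-_f(\tilde Z)$ lies in a triangle
\begin{equation}\label{e:sod}
L\alpha^*R\alpha_*M\to M\to\Escr\otimes\RHom(M,\Escr)^*\to
\end{equation}
\item If $E$ is a line bundle around $Y$ then $L\alpha^*E=\alpha^*E$, and $R\alpha_*((\alpha^*E)(mY))$ is equal to $E\otimes I^m$ for $m\ge0$ and to $E(-Y)$ for $m=-1$.
\item $\Hom(\Oscr_L,-)$ has finite cohomological dimension, and there are triangles
\[
\Oscr_{\tau p}\otimes\RHom(\Oscr_L,M)\to R\alpha_*M\to R\alpha_*(M(-Y))(Y)\to
\]
\end{enumerate}
\end{theorem}

By (2), $\tilde Z$ again satisfies (**). The sheaf $\Oscr_L$ is the cokernel of an injective map between line bundles around $Y$ \cite[(6.33)]{VdB}, and $i^*\Oscr_L=\Oscr_{\tau p}$. Hence $\Escr|_Y=\Oscr_p$.

\begin{lemma}\label{l:glue}
For $G\in D^-_f(Z)$, restriction to $Y$ gives an isomorphism
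\[
\RHom(\Escr,L\alpha^*G)\cong\RHom_Y(\Oscr_p,G|_Y).
\]
\end{lemma}
\begin{proof}
By \eqref{e:res} we need $U=\RHom(\Oscr_L,L\alpha^*G)$ to vanish. By (**) and finiteness of cohomological dimension we may take for $G$ a line bundle $E$ around $Y$. Then (4) and (5) give a triangle $\Oscr_{\tau p}\otimes U\to E\xrightarrow{f}E\to$. The kernel of $f$ is killed by $t$, so it is zero. The cokernel is killed by $t$ as well, so it equals the cokernel of the scalar $f|_Y$. As it has finite length, it is zero.
\end{proof}

\subsection{Anticanonical models}\label{s:model}
Now let $Z$ be a proper noetherian quasi-scheme on which $\Gamma$ has finite cohomological dimension. Assume that $R\Gamma(\Oscr_Z)=k$, and that $Y\subset Z$ is a divisor such that the inverse of $\Oscr_Z(-Y)|_Y$ is ample. Put
\[
R(Z)=\bigoplus_{m\ge0}\Gamma(Z,\Oscr_Z(mY)),\qquad Z'=\Proj R(Z).
\]
An ample line bundle on a curve is $\tau$-ample \cite{AVdB}. So \cite[9.1.3--9.1.9]{VdB} apply to the algebra $\bigoplus_{m\ge0}o_Z(mY)$, whose $\Proj$ is $Z$, and give the following.

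\begin{theorem}[Van den Bergh]\label{t:model}
$R(Z)$ is noetherian, $Y$ is a divisor in $Z'$ with the same normal bundle as in $Z$, and there is a map $\gamma:Z\to Z'$ with the following properties.
\begin{enumerate}
\item $R^a\gamma_*F$ is represented by $\bigoplus_{m\ge 0}H^a(Z,F(mY))$, and $L\gamma^*\Oscr_{Z'}=\Oscr_Z$.
\item $R\gamma_*$ and $L\gamma^*$ preserve coherence, and commute with twisting by $Y$ and with restriction to $Y$. One has $R\Gamma\circ R\gamma_*=R\Gamma$.
\item $\gamma_*$ and $\gamma^*$ are inverse equivalences between the sheaves killed by a power of $t$, and also between the quotients of $\coh(Z)$ and $\coh(Z')$ by $\iso_Y$. Their higher derived functors take values in $\iso_Y$.
\end{enumerate}
\end{theorem}

By Theorem \ref{t:blow}(4), the map $\delta_j$ of \cite{VdB} is the map $\gamma$ for $Z=\tilde X_j$.

Induction on $m$ shows that $\Oscr_Z(mY)$ has no higher cohomology for $m\ge0$. Using free resolutions we obtain
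\begin{equation}\label{e:unit}
R\gamma_*L\gamma^*=\operatorname{id}\quad\text{on }D^-_f(Z').
\end{equation}
The functor $M\mapsto M[t^{-1}]_0$ identifies $\iso_Y(Z')$ with the category of finite dimensional modules over $R(Z)/(t-1)$. Under this identification $R\Gamma$ is the forgetful functor, because a graded module on which $t$ is invertible has no local cohomology. Also, for $F\in\iso_Y(Z)$ the sheaf $R^a\gamma_*F$ corresponds to $H^a(Z,F)$. So if we define
\[
\Kscr(Z)=\{M\in D^-_f(Z)\mid M|_Y=0,\ R\Gamma(M)=0\}
\]
then $\Kscr(Z')=0$, and by (2) the kernel of $R\gamma_*$ on $D^-_f(Z)$ is $\Kscr(Z)$.

\section{The iterated blowup}
Put $W_0=X$, let $W_j$ be the blowup of $W_{j-1}$ in $p_j$, and write $W=W_n$. Hypothesis (A) is inherited by $p_1,\dots,p_j$, so whatever we prove for $W$ holds for every $W_j$. We set
\[
\Dscr=D^b_f(W),\qquad\Dscr_0=\{F\in\Dscr\mid F|_Y=0\}.
\]

\subsection{Serre duality}\label{s:serre}
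Let $\Oscr(a)$ be the pullback to $W$ of $\Oscr_X(a)$, and let $\Escr_j$ be the derived pullback of the sheaf $\Escr$ on $W_j$. By Beilinson's theorem for $X$ and Theorem \ref{t:blow}(3),
\begin{equation}\label{e:coll}
\Escr_n,\dots,\Escr_1,\Oscr(-2),\Oscr(-1),\Oscr
\end{equation}
is a full exceptional collection in $\Dscr$. Each member $E$ restricts to a line bundle or a smooth point of $Y$, so $\RHom_Y(E|_Y,E|_Y)=k\oplus k[-1]$. Moreover
\begin{equation}\label{e:dir}
\RHom(E,E'(-Y))=0\quad\text{if $E$ comes before $E'$ in \eqref{e:coll}.}
\end{equation}
This follows from Lemma \ref{l:glue} and from the vanishing of $R\Gamma(\Oscr_X(-1))$ and $R\Gamma(\Oscr_X(-2))$.

\begin{proposition}\label{p:serre}
For $F,G\in\Dscr$ there are natural isomorphisms
\[
\Ext^a(F,G)^*\cong\Ext^{2-a}(G,F(-Y)).
\]
The dg category $\Dscr_0$ has a right $2$-Calabi--Yau structure in the sense of \cite{BD}.
\end{proposition}
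\begin{proof}
We construct a relative Calabi--Yau structure on the restriction functor $\Dscr\to\Perf Y$. Let $C$ be the fibre of the induced map of Hochschild complexes. By \eqref{e:coll}, $HH_*(\Dscr)$ is concentrated in degree zero. Since $Y$ is a curve we have $HH_a(\Perf Y)=0$ for $a<-1$ and $HH_{-1}(\Perf Y)=H^1(\Oscr_Y)$ \cite{Ke}. So $H_a(C)=0$ for $a<-2$, and the trace on $Y$ is a linear form $\omega$ on $H_{-2}(C)=H^1(\Oscr_Y)$.

By \cite[\S4.1]{BD} such a form yields a morphism of triangles of dg bimodules, from \eqref{e:res} to
\[
\RHom(G,F)^*[-2]\to\RHom(G,F(-Y))^*[-2]\to\RHom_Y(G|_Y,F|_Y)^*[-1]\to
\]
whose third component is Serre duality on $Y$. It suffices to show that one of the other two components is an isomorphism when $F$ and $G$ belong to \eqref{e:coll}. If $F$ comes before $G$ then both first terms vanish, by \eqref{e:dir} and semi-orthogonality. If $G$ comes before $F$ then both second terms vanish. If $F=G$ then both first terms are $k[-2]$, and in each triangle the connecting map identifies $H^1$ of the third term with $H^2$ of the first. This proves the duality.

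Since $H_{-2}(C)$ is the lowest homology group of the mixed complex $C$, it coincides with the cyclic homology of $C$ in that degree. Pulling back $\omega$ along the map from the Hochschild complex of $\Dscr_0$ to $C$ gives the Calabi--Yau structure.
\end{proof}

\subsection{The Grothendieck group}
The group $K_0(\Dscr)$ has the basis
\[
[\Oscr],\quad h=[\Oscr(-1)]-[\Oscr(-2)],\quad e_j=[\Escr_j],\quad
\mathrm{pt}=[\Oscr]-2[\Oscr(-1)]+[\Oscr(-2)].
\]
If $[F]=r[\Oscr]+D+m\,\mathrm{pt}$ with $D\in N$ then we write $[F]=(r,D,m)$ and $c_1(F)=D$. The number $r$ is the rank of $F|_Y$. By \eqref{e:res} and \eqref{e:dir}, the Euler form on \eqref{e:coll} is the same as on a commutative blowup. Explicitly,
\begin{equation}\label{e:rr}
\chi\bigl((r,D,m),(r',D',m')\bigr)=rr'+rm'+r'm+r'K\cdot D-D\cdot D'.
\end{equation}
With the conventions of \cite{VdB} one has $\Oscr(-1)|_Y=\Lscr^{-1}$ and $\Oscr(-2)|_Y=(\Lscr\otimes\sigma^*\Lscr)^{-1}$. Hence
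\begin{equation}\label{e:det}
\det(F|_Y)=\rho(D)+mq.
\end{equation}
Applying \eqref{e:rr} to the identity $\chi(w,F(-Y))=\chi(F,w)$, for $w$ of rank zero, gives
\begin{equation}\label{e:twist}
c_1(F(-Y))=c_1(F)+rK.
\end{equation}
In particular the inverse of $\Oscr(-Y)|_Y$ is ample, and \S\ref{s:model} applies to $W$.

If $F\in\Dscr_0$ then $r=0$, and we write $[F]=(D,m)$. In this case
\begin{equation}\label{e:class}
\rho(D)+mq=0,\qquad D\in K^\perp,\qquad m=\chi(\Oscr,F).
\end{equation}
The second relation follows from the first by taking degrees.

\subsection{Line bundles}\label{s:line}
By a \emph{line bundle} on $X$ we mean a sheaf $\Oscr_X(a)$. A line bundle on $W_j$ is a sheaf $(\alpha^*E_0)(aY)$ with $E_0$ a line bundle on $W_{j-1}$ and $a\in\ZZ$. Every line bundle $E$ is a line bundle around $Y$ and satisfies $\RHom(E,E)=k$. By \eqref{e:rr} we then have
\begin{equation}\label{e:lb}
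[E]=\bigl(1,D,\tfrac12(D^2-K\cdot D)\bigr).
\end{equation}
By \eqref{e:twist} and induction on $n$, every $D\in N$ occurs.

We call $F\in\Dscr$ \emph{transversal} if the cohomology of $F|_Y$ has finite length. The long exact sequence for $t$ shows that the cohomology sheaves of $F$ are then transversal too.

\begin{lemma}\label{l:lb}
Let $F$ be a sheaf on $W$.
\begin{enumerate}
\item If $F\ne0$ then $\chi(E,F)>0$ for some line bundle $E$.
\item If $F$ is transversal then $\Hom(F,E)=0$ for every line bundle $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $X$, (1) follows from ampleness of the shift. (2) holds because $A$ is a domain of GK-dimension three, whereas a transversal sheaf comes from a module of GK-dimension at most two. We proceed by induction along $\alpha:W\to W_{n-1}$.

(1) For $m\gg0$, $R\alpha_*(F(mY))$ is a non-zero sheaf by Theorem \ref{t:blow}(2). If $E_0$ is a line bundle which works for this sheaf then $(\alpha^*E_0)(-mY)$ works for $F$.

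(2) After twisting we may assume $E=\alpha^*E_0$. Put $F'=F(-Y)$. Then $\Hom(F,E)^*=\Ext^2(E_0,R\alpha_*F')$. By \eqref{e:sod}, $R\alpha_*F'$ is transversal, so by induction
\[
\Ext^2(E_0,\alpha_*F')=\Hom(\alpha_*F',E_0(-Y))^*=0.
\]
Also $\Ext^1(E_0,R^1\alpha_*F')=0$, since $\Ext^1(E_0,\Oscr_x)=\Ext^1_Y(E_0|_Y,\Oscr_x)=0$ for all $x\in Y$.
\end{proof}

\subsection{Comparison with the Del-Pezzo surface}
The next result says that the contractions in the definition of $X_{n+1}$ may all be postponed until the end.

\begin{proposition}\label{p:compare}
The quasi-schemes $X_2,\dots,X_{n+1}$ are defined, and $R(\tilde X_j)=R(W_j)$. Hence $X_{n+1}=W'$. Moreover $\Lambda$ is a subalgebra of $A[g^{-1}]_0$.
\end{proposition}
\begin{proof}
Assume inductively that $X_j=W_{j-1}'$, and let $\gamma:W_{j-1}\to X_j$ be the corresponding map. For $j=1$ this is the identity.

We first check the conditions under which $X_{j+1}$ is constructed in \cite[\S9.2]{VdB}. Properness of $X_j$ and ampleness of $o_{X_j}(Y)$ follow from \cite[Prop.\ 9.2.1]{VdB}. The normal bundle of $Y$ in $X_j$ is its normal bundle in $W_{j-1}$, and by Hypothesis (A) it stays ample after subtracting $p_j$. For $F\in\coh(X_j)$ and $G\in\Mod(Y)$, Theorem \ref{t:model}(3) gives $\Ext^a(F,G)=\Ext^a(\gamma^*F,G)$. So (*) holds on $X_j$.

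Let $Z$ be $W_{j-1}$ or $X_j$, and put $p=p_j$. By Theorem \ref{t:blow}(4), $R(\tilde Z)$ is the subring $\bigoplus\Gamma(\Oscr_Z\otimes I^m)$ of $R(Z)$. According to \cite[5.5.1, 6.1.3]{VdB}, the subsheaf $\Oscr_Z\otimes I^m$ is obtained from $\Oscr_Z(mY)$ in $m$ steps, indexed by $x=\tau^mp,\dots,\tau p$. Each step replaces a sheaf $F$ by the intersection of the kernels of all maps $F\to\Oscr_x$. Such maps kill $F(-Y)$, so all maps which occur kill $\Oscr_Z$. The steps may therefore be carried out in $\Oscr_Z(mY)/\Oscr_Z$, which is killed by $t^m$. By Theorem \ref{t:model}(3) and \eqref{e:unit}, $\gamma_*$ takes $\Oscr\otimes I^m\subset\Oscr(mY)$ on $W_{j-1}$ to the corresponding inclusion on $X_j$. Hence the two subrings of $R(W_{j-1})=R(X_j)$ agree.

Finally $R(W)\subset R(X)$, and $R(X)[t^{-1}]_0=A[g^{-1}]_0$.
\end{proof}

From now on $\gamma$ denotes the map $W\to X_{n+1}$.

\section{Exceptional simple objects}
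\subsection{A perverse heart}
The standard t-structure restricts to $\Dscr_0$, with heart $\Iscr=\iso_Y(W)$. By Serre duality and Lemma \ref{l:lb}(2) we have $H^a(W,F)=0$ for $F\in\Iscr$ and $a\ge2$. So for $B\in D^-_f(W)$ with $B|_Y=0$ there are exact sequences
\begin{equation}\label{e:two}
0\to R^1\gamma_*H^{a-1}(B)\to H^a(R\gamma_*B)\to\gamma_*H^a(B)\to0.
\end{equation}
In particular $\Kscr(W)$ consists of the complexes whose cohomology lies in
\[
\Cscr=\{F\in\Iscr\mid R\Gamma(F)=0\}.
\]
The class $\Tscr=\{F\in\Iscr\mid H^1(W,F)=0\}$ is closed under quotients and extensions. Since $\Iscr$ is noetherian, it is part of a torsion pair $(\Tscr,\Fscr)$. By \cite{HRS} we obtain a bounded t-structure on $\Dscr_0$ with heart
\[
\Pscr=\{G\in\Dscr_0\mid H^{-1}(G)\in\Fscr,\ H^0(G)\in\Tscr,\ H^a(G)=0\text{ otherwise}\}.
\]

\begin{proposition}\label{p:heart}
$R\gamma_*$ is an exact functor $\Pscr\to\iso_Y(X_{n+1})$ with kernel $\Cscr$, and it induces an equivalence $\Pscr/\Cscr\cong\iso_Y(X_{n+1})$. An object of class $(D,m)$ is sent to a module of dimension $m$.
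\end{proposition}
\begin{proof}
Let $M\in\iso_Y(X_{n+1})$ and $B=L\gamma^*M$. From \eqref{e:unit} and \eqref{e:two} we get
\[
H^0(B)\in\Tscr,\qquad\gamma_*H^{-1}(B)=0,\qquad H^a(B)\in\Cscr\quad(a\le-2).
\]
By the first relation, for $F\in\Fscr$ the counit $\gamma^*\gamma_*F\to F$ is zero, so $\gamma_*F=0$. Now \eqref{e:two} shows that $R\gamma_*$ takes $\Pscr$ to sheaves. Hence it is exact on $\Pscr$. Its kernel is $\Cscr$, since $\Cscr\subset\Tscr$. The statement on dimensions follows from \eqref{e:class}.

Let $T\in\Tscr$ be the torsion part of $H^{-1}(B)$; it lies in $\Cscr$. The cone $\bar B$ of $T[1]\to\tau_{\ge-1}B$ belongs to $\Pscr$. The fibre of $B\to\bar B$ has cohomology in $\Cscr$, in degrees $\le-1$. Hence $R\gamma_*\bar B=M$, and for $G\in\Pscr$ we have
\[
\Hom(\bar B,G)=\Hom(B,G)=\Hom(M,R\gamma_*G).
\]
Thus our exact functor has a fully faithful left adjoint, and so it is a quotient functor.
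\end{proof}

Since $\Dscr_0$ is 2-Calabi--Yau, for $G,G'\in\Pscr$ we have
\begin{equation}\label{e:mukai}
\hom(G,G')+\hom(G',G)-\ext^1(G,G')=-c_1(G)\cdot c_1(G').
\end{equation}
Recall that $K^\perp$ is even and negative definite. So if $S\in\Pscr$ is simple then either $c_1(S)$ is a root and $\ext^1(S,S)=0$, or $c_1(S)=0$ and $\ext^1(S,S)=2$. In the first case $S$ is a \emph{spherical} object. For non-isomorphic simple objects,
\begin{equation}\label{e:obtuse}
c_1(S)\cdot c_1(S')=\ext^1(S,S')\ge0.
\end{equation}
Hence distinct spherical simple objects give distinct roots. They form a finite set, which we call $\Sigma$.

\begin{proposition}\label{p:length}
Every object of $\Pscr$ has finite length, and a non-zero object of $\Pscr$ has non-zero class.
\end{proposition}
\begin{proof}
An object of class zero lies in $\Cscr$, so it is a sheaf, and it vanishes by Lemma \ref{l:lb}(1).

It follows that the simple objects $S_1,\dots,S_s$ of $\Cscr$ are spherical, with classes $(\beta_a,0)$. We claim that the $\beta_a$ are linearly independent. Write a relation as $\beta_+=\beta_-$, where $\beta_\pm$ are combinations with coefficients in $\ZZ_{\ge0}$ and disjoint supports. By \eqref{e:obtuse} we have $\beta_+^2=\beta_+\cdot\beta_-\ge0$, so $\beta_\pm=0$. The corresponding direct sums of the $S_a$ have class zero, so all coefficients vanish.

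Hence there is an $\eta>0$ such that $-c_1(Q)^2\ge\eta l^2$ for every $Q\in\Cscr$ of finite length $l$. Fix $G\in\Pscr$, and let $b$ be an upper bound for the numbers $\hom(G,S_a)$ and $\hom(S_a,G)$. If $Q$ is a subobject or a quotient of $G$ then $\hom(Q,Q)\le bl$. By \eqref{e:mukai} this gives $\eta l^2\le2bl$. So the lengths of such $Q$ are bounded.

Short exact sequences in $\Cscr$ are exact in $\Iscr$, so $\Cscr$ is noetherian. A noetherian object of infinite length has quotients of arbitrarily large finite length. Therefore all objects of $\Cscr$ have finite length.

For general $G$ we use induction on $m=\chi(\Oscr,G)$. By the bound above we may divide out the largest subobject lying in $\Cscr$, and then pass to the kernel of the largest quotient lying in $\Cscr$. So assume that $G$ has no non-zero subobject or quotient in $\Cscr$. If $G$ is neither zero nor simple then it is an extension of two objects with $m>0$, and the induction hypothesis applies to both.
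\end{proof}

\subsection{Objects attached to roots}\label{s:exist}
\begin{proposition}\label{p:exist}
Every $(\beta,m)\in\tilde\Phi_q$ is the class of an object $F\in\Dscr_0$ with $\End(F)=k$.
\end{proposition}
\begin{proof}
As $\beta$ is primitive and $N$ is unimodular, there is a $D\in N$ with $D\cdot\beta=m+1$. Let $E$, $E'$ be line bundles with $c_1(E)=D$ and $c_1(E')=D+\beta$. From \eqref{e:lb}, \eqref{e:rr} and \eqref{e:det} we find
\[
[E']-[E]=(0,\beta,m),\qquad\chi(E,E')=\chi(E',E)=0,\qquad E|_Y\cong E'|_Y.
\]
By \eqref{e:det}, \eqref{e:twist} and Hypothesis (A), there are no non-zero maps $E|_Y\to E'(-aY)|_Y$ for $a\ge1$. So any map $E\to E'(-Y)$ has its image in $G=\bigcap_aE'(-aY)$. But $t:G(-Y)\to G$ is an isomorphism, whence $G=0$ by Lemma \ref{l:lb}(2). Thus $\Hom(E,E'(-Y))=0$, and dually $\Ext^2(E',E)=0$. It follows that $\hom(E',E)=\ext^1(E',E)$. Now \eqref{e:res} and Serre duality give an exact sequence
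\[
0\to\Hom(E,E')\to\Hom_Y(E|_Y,E'|_Y)=k\to\Ext^1(E',E)^*.
\]
All of this also holds with $E$ and $E'$ interchanged.

We conclude that one of $\Hom(E,E')$, $\Hom(E',E)$ is non-zero, and that a non-zero map in either direction is an isomorphism on $Y$. If there were such maps in both directions, their compositions would be non-zero scalars, which contradicts $[E]\ne[E']$. Since shifting changes the sign of a class, we may assume
\[
\RHom(E,E')=k\oplus k[-1],\qquad\RHom(E',E)=0.
\]
Let $F\in\Dscr_0$ be the cone of a non-zero map $E\to E'$. Then $\RHom(E,F)=k[-1]$ and $\RHom(E',F)=k$, so $\RHom(F,F)=k\oplus k[-2]$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{t:main}
Assume Hypothesis \textup{(A)}. For each vertex $v$ of $\Delta$ with $m_v>0$ there is an exceptional simple object $M_v$ on $X_{n+1}$ of dimension $m_v$. These objects are pairwise non-isomorphic, and the following holds.
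\begin{enumerate}
\item If $\ell=\infty$ then there are no other exceptional simple objects. Their number is $\rk\Phi_q-\rk\Phi_0$.
\item If $\ell<\infty$ then there are infinitely many other exceptional simple objects. Each of them has dimension $\ell$, and has no non-split extension with a different simple object. The number of exceptional simple objects of dimension $<\ell$ is $\rk\Phi_q-\rk\Phi_0+c$, where $c$ is the number of irreducible components of $\Phi_q$ not contained in $\Phi_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions \ref{p:heart} and \ref{p:length}, the exceptional simple objects are in bijection with the simple objects of $\Pscr$ of class $(D,m)$ with $m>0$, and $m$ is the dimension.

\setcounter{step}{0}
\begin{step}\label{st:blocks}
Make $\Sigma$ into a graph by joining $S$ and $S'$ with $\ext^1(S,S')$ edges, and let $\Sigma_b$ be its connected components. If $S\not\cong S'$ are simple and $c_1(S)\cdot c_1(S')=0$, then $\Ext^*(S,S')=0$ by \eqref{e:obtuse} and duality. The simple objects generate $\Dscr_0$. Hence $\Dscr_0$ and $\Pscr$ are orthogonal direct sums of blocks, one for each $\Sigma_b$ and one for each non-spherical simple object.
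\end{step}

\begin{step}\label{st:base}
We show that $\Sigma$, labelled by $m$, is the diagram $\Delta$.

The Cartan matrix of $\Sigma_b$ is $(-c_1(S)\cdot c_1(S'))_{S,S'}$, which is positive semi-definite. So $\Sigma_b$ is a finite or affine Dynkin diagram of type $ADE$, and the vectors of norm $2$ in its root lattice are exactly its real roots \cite[Ch.\ 4, Prop.\ 5.10]{Kac}. Taking classes gives a form-preserving map from this root lattice to $K^\perp\oplus\ZZ$, equipped with $\chi$. Its kernel lies in the radical, which is zero or is generated by the null root. The null root has positive coefficients, so its image is non-zero by Proposition \ref{p:length}. Hence the map is injective. By \eqref{e:class}, it identifies the real roots of $\Sigma_b$ with $\tilde\Phi_q\cap\ZZ\Sigma_b$.

The object in Proposition \ref{p:exist} is indecomposable, so it lies in a single block. Since its $c_1$ is non-zero, this is the block of some $\Sigma_b$. Therefore $\tilde\Phi_q$ is the union of the sets $\tilde\Phi_q\cap\ZZ\Sigma_b$. These sets are mutually orthogonal, and none of them splits into orthogonal parts. So they are the sets $\tilde\Psi$, for $\Psi$ an irreducible component of $\Phi_q$. Thus $\Sigma_b$ is a base of $\tilde\Psi$, and $m\ge0$ on it by Proposition \ref{p:heart}.
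\end{step}

\begin{step}
Let $S$ be a non-spherical simple object. Its class is $(0,m)$, where $m>0$ by Proposition \ref{p:length} and $mq=0$ by \eqref{e:class}. So $\ell$ is finite and divides $m$.

Assume $\ell<\infty$. By \cite[Thm.\ 7.3]{ATV2}, $A[g^{-1}]_0$ is an Azumaya algebra of rank $\ell^2$; for $\ell=1$ it is commutative. Its subalgebra $\Lambda$ therefore satisfies the standard identity of degree $2\ell$, and has no simple module of dimension $>\ell$. Hence $m=\ell$. Furthermore $\Lambda$ is a finitely generated PI domain, so its Jacobson radical is zero. Being infinite dimensional, it has infinitely many simple modules. The claim about extensions follows from Step \ref{st:blocks}, together with the fact that $\iso_Y$ is orthogonal to the points of $Y$.
\end{step}

\begin{step}\label{st:count}
It remains to count. A root with $m=0$ involves only simple roots with label zero. So the vertices with $m_v=0$ form a base of $\Phi_0$, and there are $\rk\Phi_0$ of them. If $\ell=\infty$ then $\Delta$ has $\rk\Phi_q$ vertices, which gives (1).

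If $\ell<\infty$ then each component $\Psi$ contributes one more vertex. By \eqref{e:kac} all labels are $\le\ell$, and a label is equal to $\ell$ if and only if all labels on its component are divisible by $\ell$ and it is the only non-zero one. By \eqref{e:kac} again, such a label exists exactly when $\Psi\subset\Phi_0$. This gives (2).\qedhere
\end{step}
\end{proof}

\begin{remark}
Under the hypotheses of \cite[Thm.\ 11.2.1]{VdB} our count is $\rk\Phi_q$. The formula given there is $(n-O)+|A_z|+|B_z|$. Its three terms are the numbers of simple roots of $\Phi_q$, for the standard positive system of $E_n$, in which $h$ has coefficient $0$, $1$ and $2$. That formula does not extend to special positions. For $n=2$ and $p_1=p_2$ it gives $1$, whereas $\Phi_q=\Phi_0$ and there is no exceptional simple object.
\end{remark}

\begin{example}\label{ex:e8}
Let $Y$ be smooth, $\sigma$ a translation and $n=8$. Since $\Pic^0Y$ is divisible, we can choose the points so that $\rho(\beta_a)=-m_aq$ on a base $\beta_1,\dots,\beta_8$ of $E_8$, for any given $m_a\ge0$. If $\ell=\infty$ then the dimensions of the exceptional simple objects are the non-zero $m_a$. So every list of at most eight dimensions occurs. If instead $\ell=30$ and all $m_a=1$, then $\Delta=\tilde E_8$ with all labels equal to $1$. There are nine exceptional simple objects of dimension $1$, and the rest have dimension $30$.
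\end{example}

\subsection{Extensions}\label{s:ext}
Let $\Pi$ be the preprojective algebra of $\Delta$, completed at the arrow ideal, with vertex idempotents $\varepsilon_v$. Put $\varepsilon=\sum_{m_v>0}\varepsilon_v$. We write $\fd$ for the category of finite dimensional modules.

\begin{theorem}\label{t:cat}
\begin{enumerate}
\item If $\ell=\infty$ and $\ch k\notin\{2,3,5\}$ then
\[
\iso_Y(X_{n+1})\cong\fd(\varepsilon\Pi\varepsilon).
\]
\item If $\ell<\infty$ and $\ch k=0$ then $\iso_Y(X_{n+1})$ is the direct sum of $\fd(\varepsilon\Pi\varepsilon)$ and of one copy of $\fd(k[[x,y]])$ for each exceptional simple object other than the $M_v$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S$ be the sum of the simple objects in a block of $\Pscr$, and consider the dg algebra $\mathsf E=\RHom(S,S)$. The block is the extension closure in $\Perf\mathsf E$ of the summands of $\mathsf E$ given by these simple objects. The Calabi--Yau pairing is a symplectic form on $\Ext^1(S,S)$. Choosing a symplectic basis adapted to the idempotents, we see that $H^*(\mathsf E)$ depends only on the graph of the block. Here the graph of a non-spherical block is a vertex with one loop.

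We use two formality theorems. The first is that, in characteristic zero, $\RHom(S,S)$ is formal whenever $S$ is a finite sum of pairwise non-isomorphic simple objects in a heart of a right 2-Calabi--Yau dg category. See \cite[Thm.\ 1.2 and \S4]{Dav}, where the result for left Calabi--Yau categories is obtained through the induced right Calabi--Yau structure. The second is that the zigzag algebra of a finite Dynkin diagram of type $ADE$, graded by path length, is intrinsically formal if $\ch k\notin\{2,3,5\}$. This is due to Etg\"u--Lekili, Lekili--Ueda and Liu--Wang; see \cite[Thm.\ 1.1]{LW}. In case (1), $H^*(\mathsf E)$ is such a zigzag algebra. So in both cases $\mathsf E$ is formal.

The same reasoning applies to the vertex simple modules over the derived preprojective algebra of the graph, whose extension closure is the category of nilpotent modules over the ordinary preprojective algebra. Hence the spherical blocks of $\Pscr$ add up to $\fd(\Pi)$, and each other block is $\fd(k[[x,y]])$. Under this equivalence $\Cscr$ consists of the $\Pi$-modules killed by $\varepsilon$. As $\Pi$ is noetherian, the quotient of $\fd(\Pi)$ by these is $\fd(\varepsilon\Pi\varepsilon)$. Now apply Proposition \ref{p:heart}.
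\end{proof}

We have not determined the extensions in the remaining characteristics.

\begin{corollary}
In case \textup{(1)}, the smallest ideal $J\subset\Lambda$ of finite codimension satisfies
\[
\Lambda/J\cong\End_\Pi\Bigl(\bigoplus_v(\varepsilon_v\Pi)^{m_v}\Bigr).
\]
\end{corollary}
\begin{proof}
Here $\Pi$ is finite dimensional. So the forgetful functor on $\fd(\Lambda)$ is represented by a projective object $P$, in which the projective cover of $M_v$ occurs $m_v$ times. The universal element generates $P$, and its annihilator kills every finite dimensional module. Hence $P=\Lambda/J$, and $\Lambda/J=\End(P)$.
\end{proof}

For instance, if $\ell=\infty$ and all $m_a=1$ in Example \ref{ex:e8}, then $\Lambda/J$ is the preprojective algebra of type $E_8$.

\section{Derived categories}
By Steps \ref{st:base} and \ref{st:count} in the proof of Theorem \ref{t:main}, the simple objects of $\Cscr$ are spherical and their first Chern classes form a base of $\Phi_0$.

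\subsection{The derived category of the Del-Pezzo surface}
\begin{theorem}\label{t:quot}
\begin{enumerate}
\item $R\gamma_*$ identifies $D^b_f(X_{n+1})$ with the quotient of $D^b_f(W)$ by the subcategory generated by the $\rk\Phi_0$ simple objects of $\Cscr$.
\item The global dimension of $X_{n+1}$ is $2$ if $\Phi_0=\emptyset$, and is infinite otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The subcategory in question is $\Kscr(W)\cap\Dscr$. Let $F,G\in\Dscr$ and put $B=L\gamma^*R\gamma_*F$. By \eqref{e:unit} the cone of $B\to F$ lies in $\Kscr(W)$, so $H^a(B)\in\Cscr$ for $a\ll0$. Hence for $a\ll0$ we get a map $\tau_{\ge a}B\to F$ which is invertible in the quotient, and
\[
\Hom(R\gamma_*F,R\gamma_*G)=\Hom(B,G)=\Hom(\tau_{\ge a}B,G).
\]
This shows that the functor on the quotient is full and faithful. Its essential image contains $\iso_Y(X_{n+1})$ by Proposition \ref{p:heart}. For any sheaf $M$ the cone of $M\to R\gamma_*\gamma^*M$ has cohomology in $\iso_Y(X_{n+1})$, by Theorem \ref{t:model}(3). So the functor is essentially surjective.

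(2) If $\Phi_0=\emptyset$ then by (1) and Proposition \ref{p:serre} the Serre functor of $D^b_f(X_{n+1})$ is $(-Y)[2]$. Hence the global dimension is $2$.

Conversely, assume that the global dimension is finite. For $J$ injective we have $\Hom(L_a\gamma^*M,J)=\Ext^a(M,\gamma_*J)$, so $L\gamma^*$ preserves boundedness. Let $E$ be a line bundle on $W$, put $B=L\gamma^*R\gamma_*E$, and form the triangle $B\to E\to C\to B[1]$. Then $C\in\Kscr(W)\cap\Dscr$, so by duality and adjunction
\[
\Hom(C,B[1])=\Hom(B,C[1])^*=0.
\]
Thus $E=B\oplus C$. Since $E$ is indecomposable and $E|_Y\ne0$, we get $E=B$. Therefore $\chi(E,F)=0$ for all $F\in\Cscr$ and all line bundles $E$. By Lemma \ref{l:lb}(1), $\Cscr=0$, that is, $\Phi_0=\emptyset$.
\end{proof}

\subsection{The individual contractions}
Replacing $n$ by $j$, it is enough to treat the last map $\delta_n$. We make no assumption on the earlier ones.

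\begin{theorem}\label{t:delta}
The functor $R\delta_{n*}:D(\tilde X_n)\to D(X_{n+1})$ is an equivalence if and only if $\beta\cdot e_n=0$ for all $\beta\in\Phi_0$. In particular all of $\delta_1,\dots,\delta_n$ are derived equivalences if and only if $\Phi_0=\emptyset$.
\end{theorem}
\begin{proof}
The kernel of $R\delta_{n*}$ on $D^-_f(\tilde X_n)$ is $\Kscr(\tilde X_n)$. If it is zero then, by \eqref{e:unit}, $R\delta_{n*}$ is an equivalence on $D^-_f$. The last part of the proof of \cite[Thm.\ 11.1.3]{VdB} deduces from this, without using general position, that $\delta_n^*$ has cohomological dimension $\le1$ and that the unbounded derived categories are equivalent. So we have to decide when $\Kscr(\tilde X_n)=0$.

Let $Z$ be $W_{n-1}$ or $X_n$, and let $\alpha:\tilde Z\to Z$ be the blowup in $p=p_n$. We call $G\in D^-_f(Z)$ \emph{special} if $R\Gamma(G)=0$ and $G|_Y\cong\Oscr_p\otimes U$ for a non-zero graded vector space $U$.

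\setcounter{step}{0}
\begin{step}
$Z$ has a special object if and only if $\RHom(M,\Escr)\ne0$ for some $M\in\Kscr(\tilde Z)$.

Given $M$, restricting \eqref{e:sod} to $Y$ shows that $R\alpha_*M$ is special. Given a special $G$, Lemma \ref{l:glue} lifts the isomorphism $\Oscr_p\otimes U\to G|_Y$ to a map $\Escr\otimes U\to L\alpha^*G$. Its cone is the required $M$.
\end{step}

\begin{step}
$X_n$ has a special object if and only if $\Kscr(\tilde X_n)\ne0$.

Indeed, if $M\in\Kscr(\tilde X_n)$ and $\RHom(M,\Escr)=0$, then $M=L\alpha^*G$ with $G\in\Kscr(X_n)=0$.
\end{step}

\begin{step}
$X_n$ has a special object if and only if $W_{n-1}$ has one.

This holds because the derived direct and inverse images along $W_{n-1}\to X_n$ preserve both $R\Gamma$ and the restriction to $Y$, by Theorem \ref{t:model}(2) and \eqref{e:unit}.
\end{step}

\begin{step}
$W_{n-1}$ has a special object if and only if $\beta\cdot e_n\ne0$ for some $\beta\in\Phi_0$.

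Let $C\in\Cscr$. The image $Q$ of a map $C\to\Escr_n$ satisfies $\alpha_*Q=0$ and $Q(mY)\cong Q$ for all $m$. So $Q=0$ by Theorem \ref{t:blow}(2). Also
\[
\Ext^2(C,\Escr_n)^*=\Hom(\Oscr_L,C)\subset H^0(W,C)=0.
\]
Thus $\RHom(C,\Escr_n)$ is concentrated in degree one, where by \eqref{e:rr} it has dimension $c_1(C)\cdot e_n$. The objects of $\Kscr(W)$ are the bounded above complexes with cohomology in $\Cscr$, and the classes $c_1(C)$ span $\ZZ\Phi_0$. The claim now follows from Step 1.\qedhere
\end{step}
\end{proof}

\section{Curves in the quantum plane}\label{s:plane}
In this section, as in \cite[\S10]{VdB}, $Y$ is smooth and $\sigma$ is a translation of infinite order. Let $\Mscr$ be a transversal sheaf on $X$ of multiplicity $e$, so that $c_1(\Mscr)=eh$. Choose one point $p$ in each $\tau$-orbit. By \cite[Prop.\ 5.7.2]{VdB} we may change $\Mscr$ by sheaves of finite length so that it has no non-zero subsheaf of finite length, and so that $\Mscr|_Y$ is a sheaf supported on the chosen points. Write its stalk at $p$ as $\bigoplus_a\Oscr_{Y,p}/m_p^{t_{p,a}}$. The \emph{multiplicities} $(r_{p,a})_a$ of $\Mscr$ are the parts of the partition conjugate to $(t_{p,a})_a$. The following is \cite[Conj.\ 10.1.1]{VdB}.

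\subsection{The genus inequality}
\begin{theorem}
If $\Mscr$ is simple modulo sheaves of finite length then
\[
\sum_{p,a}\frac{r_{p,a}(r_{p,a}-1)}2\le\frac{(e-1)(e-2)}2.
\]
\end{theorem}
\begin{proof}
We have $\sum r_{p,a}=3e$ and $\sum r_{p,a}^2=\dim\End_Y(\Mscr|_Y)$. Every non-zero endomorphism of $\Mscr$ is injective, so $\End(\Mscr)=k$. This space injects into $\End_Y(\Mscr|_Y)$, so \eqref{e:res} gives $\Hom(\Mscr,\Mscr(-Y))=0$ and
\[
\sum r_{p,a}^2\le1+\ext^1(\Mscr,\Mscr(-Y)).
\]
By Serre duality $\ext^2(\Mscr,\Mscr(-Y))=1$, and by \eqref{e:rr} $\chi(\Mscr,\Mscr(-Y))=-e^2$. Hence $\ext^1(\Mscr,\Mscr(-Y))=e^2+1$. Therefore $\sum r_{p,a}(r_{p,a}-1)\le e^2+2-3e$.
\end{proof}

\end{document}
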